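\documentclass{llncs}

\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\bx}{{\mathbf x}}

\newtheorem{construction}{Construction}

\begin{document}

\pagestyle{plain}

\title{Results on derivatives of homogeneous Boolean functions leading to homogeneous bent functions of every algebraic degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Homogeneous Bent Functions of Every Degree}
\institute{}

\maketitle
\thispagestyle{plain}

\begin{abstract}
A Boolean function is homogeneous if all monomials in its algebraic normal form have the same degree. The homogeneous bent functions in
the literature have degree two or three. In 2007, Meng, Zhang, Yang and Cui conjectured that every degree $d\geq 2$ occurs in every
sufficiently large even dimension. We prove this conjecture.

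The first part of the paper studies the derivatives of homogeneous functions. We show that a prescribed product of linear forms can be made
a derivative of a homogeneous function of degree $d$, up to an error that is determined by further derivatives. The main step produces a
family of bilinear forms that are nondegenerate for all values of their parameters, and resembles a mechanism that Carlet and Kholosha used
for cubic ternary functions. The second part concatenates the resulting functions along a linear code of high rate. This gives the bent
functions, and it shows that for fixed $d\geq 3$ the number of inequivalent homogeneous bent functions of degree $d$ in $n$ variables, $n$
even, is $2^{\Theta(n^d)}$.
\end{abstract}

\section{Introduction}
 \label{sec:intro}
Bent functions, defined by Rothaus \cite{Ro76}, are the Boolean functions in an even number of variables that lie as far as possible from
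the affine functions. They describe the Hadamard difference sets in elementary abelian $2$-groups and are used in coding theory, sequence
design and cryptography. Since no classification is in sight, much of the research asks which other properties a bent function can have.
One of the simplest is homogeneity, which means that all monomials of the algebraic normal form have the same degree. Quadratic examples
are classical, and cubic ones were found by Qu, Seberry and Pieprzyk \cite{QuSePi00}. Whether any higher degree occurs is recorded as an
open question in \cite{PoPo20} and, more recently, in \cite{CaEtAl25}. Meng, Zhang, Yang and Cui proposed the following answer.

\begin{conjecture}[\cite{MeZhYaCu07}]
 \label{cj:main}
For every $d\geq 2$, there is $N(d)$ such that a homogeneous bent function of degree $d$ in $n$ variables exists for every even $n\geq
N(d)$.
\end{conjecture}

We prove this conjecture in Theorem~\ref{th:main}, and in Corollary~\ref{cor:count} we find the order of magnitude of the logarithm of the
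number of such functions. The proof is constructive, but the value of $N(d)$ that it gives is very large and we do not try to reduce it. In
the first part of the paper (Sections~\ref{sec:copies} and~\ref{sec:deriv}), we build homogeneous functions with prescribed derivatives. In
the second part (Section~\ref{sec:bent}), we assemble them into bent functions.

\section{Preliminaries}
 \label{sec:prel}
We first fix the notation. Then we review the earlier work and name the ideas that we borrow.

\subsection{Definitions and Basic Properties}
 \label{ssec:def}
A function $f:\F_2^n\to\F_2$ has a unique Algebraic Normal Form (ANF), a polynomial of degree at most one in each variable. We call $f$
\emph{homogeneous of degree $d$} if all monomials of its ANF have degree $d$. The zero function is allowed, so these functions form a vector
space. The \emph{support} of a linear form is the set of variables that occur in it. Two evident facts are used throughout. A product of
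homogeneous functions in disjoint sets of variables is homogeneous, and the degrees add. Replacing the variables by linear forms with
pairwise disjoint supports preserves homogeneity of degree $d$.

The Walsh transform of $f$ is $W_f(u)=\sum_x(-1)^{f(x)+u\cdot x}$, and $f$ is \emph{bent} if $|W_f(u)|=2^{n/2}$ for all $u$. Bentness is
preserved by EA-equivalence, that is, by an invertible affine change of variables and the addition of an affine function. The derivative of
$f$ in the direction $a$ is $D_af(x)=f(x+a)+f(x)$.

A function is \emph{cubic-like bent} if for every $a\neq 0$ there is $b$ with $D_bD_af=1$. Such functions are bent, and all cubic bent
functions are of this kind (see \cite{CaVi23}, and \cite{CaKh25} for every characteristic). The next observation shows that, in most
degrees, this criterion cannot lead to Conjecture~\ref{cj:main}.

\begin{proposition}
 \label{pr:cubiclike}
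If a homogeneous function $f$ of degree $d\geq 2$ is cubic-like bent, then $d-1$ is a power of two.
\end{proposition}

\begin{proof}
Let $\partial_i$ be the derivative in the direction of the $i$th unit vector. Then $g=\partial_1f$ is homogeneous of degree $d-1$. Take $b$
with $D_bg=1$, and let $E_k$ be the $k$th elementary symmetric polynomial in those $\partial_i$ for which $b_i=1$. We have $D_b=\sum_{k\geq
1}E_k$, and $E_k$ lowers the degree of a homogeneous function by $k$. Thus $E_kg=0$ for $0<k<d-1$, and $E_{d-1}g=1$. Since $\partial_i^2=0$,
we have $E_{d-1-k}E_k=\binom{d-1}{k}E_{d-1}$. Hence $\binom{d-1}{k}$ is even for $0<k<d-1$, and $d-1$ is a power of two by Lucas'
theorem.\qed
\end{proof}

\subsection{Constructions}
 \label{ssec:constr}
Seberry, Xia and Pieprzyk \cite{SeXiPi00} obtained homogeneous cubic bent functions in every even dimension $n\geq 6$, $n\neq 8$, by a linear
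change of variables in a Maiorana-McFarland function. Charnes, R\"otteler and Beth \cite{ChRoBe02} used invariant theory to find cubic
examples that include $n=8$. Further cubic families are given in \cite{PoPo20,PoPaKuZh23}, and counts in small dimensions are discussed in
\cite{CaEtAl25}. The results on higher degrees are negative. Degree $n/2$ is impossible for $n>6$ \cite{XiSePiCh04}, and for every fixed $k$,
degree $n/2-k$ is impossible for large $n$ \cite{MeZhYaCu07}.

Our functions are concatenations of functions with disjoint Walsh supports. This construction is well known (see, e.g., \cite{CeMcGMei12}
and \cite[Theorem~1]{CaKh25}), and we need it in the following form.

\begin{construction}
 \label{co:concat}
Take $f:\F_2^k\times\F_2^m\to\F_2$ and put $f_\eta(z)=f(z,\eta)$. Suppose that for every $u\in\F_2^k$ there is exactly one $\eta$ with
$W_{f_\eta}(u)\neq 0$, and that this value is $\pm 2^{(k+m)/2}$. Then $f$ is bent, and it stays bent when any function of $\eta$ is added.
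\end{construction}

\begin{proof}
The sum $W_f(u,u')=\sum_\eta(-1)^{u'\cdot\eta}W_{f_\eta}(u)$ has one nonzero term. Adding a function of $\eta$ can change only its sign.\qed
\end{proof}

Our main step resembles the Walsh transform computation of Carlet and Kholosha \cite[Section~5]{CaKh25}. They sum over a
variable in which their cubic function is affine, and this fixes a parameter. What remains is a quadratic function whose matrix depends on
the parameter. It is nondegenerate for every value of the parameter because its discriminant has no root in the field. In
Theorem~\ref{th:cycle}, we fix many parameters in the same way and are left with a bilinear form. Its determinant is the value of a nonzero
polynomial over $\F_4$ at an element whose degree is too large for it to be a root.

Three other known devices appear. Trading a product $PQ$ for $(Z+P)(Z'+Q)$, with $Z$ and $Z'$ new, goes back at least to the degree
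reduction of Bass, Connell and Wright \cite{BaCoWr82}. Making the entries of an invertible polynomial matrix affine by enlarging the matrix
is Higman's trick \cite{Hi40}. The code in Section~\ref{sec:bent} is the cubic construction of Fazeli, Vardy and Yaakobi \cite{FaVaYa15}. We
prove everything that we need about them.

\section{Homogeneous Functions of Repeated Variables}
 \label{sec:copies}
In Section~\ref{sec:bent}, most coordinates will be represented by many linear forms with disjoint supports, which agree up to quantities
that we do not control. This section sets up a model of that situation.

We have an unlimited supply of symbols called \emph{letters}. Every letter $z$ has \emph{copies} $z^{(1)},z^{(2)},\ldots$, which are
independent Boolean variables, and there is one more variable $y$. Each function depends on finitely many of these variables, and
homogeneity always refers to its ANF in them. A letter or a copy is \emph{fresh} if it has not been used earlier in the construction.

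We also use a second coordinate system. It consists of $y$, the values $z=z^{(1)}$ of the letters, and the \emph{offsets} $z^{(i)}+z^{(1)}$
with $i\geq 2$. The vector of all offsets is denoted by $c$, and $F\equiv G$ means that $F+G$ depends on $c$ only. For linear forms
$L_1,\ldots,L_j$ with $L_i\equiv z$, we have
\begin{equation}
 \label{eq:prod}
L_1\cdots L_j\equiv z\prod_{i=1}^{j-1}(1+L_i+L_{i+1})\enspace.
\end{equation}
Indeed, for fixed $c$, the left-hand side is $z$ or $z+1$ if all the $L_i$ agree, and it is zero otherwise. By Lucas' theorem, the
elementary symmetric polynomial $\sigma_{2^a}$ of degree $2^a$ in $2^{a+1}-1$ variables is the majority function. Complementing all of its
variables complements its value, so
\begin{equation}
 \label{eq:maj}
\sigma_{2^a}(2^{a+1}-1\mbox{ distinct copies of }z)\equiv z\enspace.
\end{equation}

\begin{definition}
A \emph{word} $h$ of length $|h|=k$ is an ordered list of $k$ nonzero linear forms with pairwise disjoint supports, called its \emph{atoms}.
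It also stands for their product, which is homogeneous of degree $k$. A \emph{pool} for a finite nonempty set $X$ of letters is a list of
linear forms, each of which is a sum of fresh copies, two of every letter in $X$.
\end{definition}

The members of a pool have disjoint supports and depend on $c$ only. The next lemma replaces (\ref{eq:maj}) in an arbitrary degree.

\begin{lemma}
 \label{le:error}
For every $j\geq 1$, there is an integer $s(j)$ with the following property. Given a letter $z$ and a pool of size $s(j)$ for a set containing
$z$, there is a homogeneous function $H$ of degree $j$ with
\begin{equation}
 \label{eq:error}
H\equiv z\Big(1+\sum_\alpha A_\alpha B_\alpha\Big)\enspace.
\end{equation}
Here $A_\alpha$ and $B_\alpha$ are words of positive length whose atoms depend on $c$ only, the atoms of $B_\alpha$ are members of the pool,
and
\[|A_\alpha|+|B_\alpha|\leq j-1\enspace,\qquad 2|B_\alpha|\leq j-1\enspace.\]
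All these functions involve only the supports of the pool members and fresh copies of $z$. The index set, the lengths $|A_\alpha|$ and the
positions of the atoms of $B_\alpha$ in the pool depend only on $j$.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=1$, take a fresh copy of $z$. For $j>1$ and $1\leq i\leq(j-1)/2$, write the $i$th member of the pool as
$L_{2i}+L_{2i+1}$, where $L_{2i}$ is a copy of $z$ in its support. Let $L_1$, and also $L_j$ if $j$ is even, be fresh copies of $z$. The forms
$L_1,\ldots,L_j$ have disjoint supports and satisfy $L_i\equiv z$. Put $\delta_i=L_i+L_{i+1}$. By (\ref{eq:prod}),
\[L_1\cdots L_j\equiv z\Big(1+\sum_{\emptyset\neq S\subseteq\{1,\ldots,j-1\}}\delta^S\Big)\enspace,\qquad\delta^S=\prod_{i\in S}\delta_i\enspace.\]
The $\delta_i$ with $i$ odd have disjoint supports, and those with $i$ even are members of the pool. If $S$ contains indices of both
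parities, then $\delta^S=AB$ has the required form, with the odd indices in $A$ and the even ones in $B$.

For every other $S$, the product $\delta^S$ is a word. Apply the induction hypothesis in degree $j-|S|$, with further members of the pool and
further fresh copies, and call the result $H'$. Add the homogeneous function $\delta^SH'$ of degree $j$. This cancels $z\delta^S$ and creates
terms $z(\delta^SA')B'$, which have the required form.\qed
\end{proof}

Next, we need homogeneous functions that are nonconstant affine functions of the letters for every $c$.

\begin{definition}
 \label{de:pivot}
Take pools $\B_0,\ldots,\B_{k-2}$, possibly empty. A \emph{pivot} of degree $k$ over these pools is a copy of a fresh letter if $k=1$. For
$k>1$, take copies $L_1,\ldots,L_k$ of a fresh letter and put
\[Z=L_1\cdots L_k+\sum_b b\,Z_b\enspace.\]
Here $b$ runs over the forms $L_i+L_{i+1}$, $1\leq i<k$, and the members of $\B_0$. Each $Z_b$ is a pivot of degree $k-1$ over
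$\B_1,\ldots,\B_{k-2}$ on its own fresh letters. If no pools are mentioned, they are empty.
\end{definition}

On expansion, $Z$ becomes a sum of words of length $k$, called its \emph{terms}, one for each of its letters $w$. The term of $w$ consists of
$k-\rho$ copies of $w$, \emph{which we list first}, and of $\rho$ atoms that depend on $c$ only. We call $\rho$ the \emph{depth} of $w$ and of
its term. This term contains no member of $\B_\rho,\B_{\rho+1},\ldots$.

\begin{lemma}
 \label{le:pivot}
For fixed $c$, a pivot $Z$ of degree $k$ is an affine function of its letters. Some letter has coefficient $1$ and has a depth $\rho$ such
that either $\rho=k-1$ or all members of $\B_\rho$ vanish at $c$.
\end{lemma}

\begin{proof}
The first claim follows from (\ref{eq:prod}). The second is clear for $k=1$. If $k>1$ and every $b$ in Definition~\ref{de:pivot} vanishes at
$c$, take the letter of depth $0$. Otherwise, choose $b$ with $b(c)=1$ and apply induction to $Z_b$.\qed
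\end{proof}

The last lemma of this section will absorb the variables that are left over in the main construction. We call a list of functions a
\emph{coordinate system} on a set of letters if, for every $c$, it is an invertible affine function of these letters.

\begin{lemma}
 \label{le:graded}
For every $d\geq 3$, there is $p_0\geq 1$ such that the following holds for all $N\geq 0$ and $p\geq p_0$. On $N+2p$ fresh letters, there is a
coordinate system
\[T_1,\ldots,T_N,\ S_1,\ldots,S_p,\ S'_1,\ldots,S'_p\]
in which every $T_i$ is homogeneous of degree $d-2$ and every product $S_iS'_i$ is homogeneous of degree $d$.
\end{lemma}

\begin{proof}
We first prove a claim by induction on $g\geq 1$. Given letters $z_1,\ldots,z_J$ with $J\geq 1$, one can add fresh letters and find
homogeneous functions $Z_1,\ldots,Z_J$ of degree $g$ and a list $\mathcal S$ of homogeneous functions of positive degrees less than $g$, all in
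fresh copies, such that:
\begin{enumerate}
\item[(a)] $(z_1,\ldots,z_J,\mathcal S)$ is a coordinate system on all these letters;
\item[(b)] for fixed $c$, every $Z_r+z_r$ is an affine function of $\mathcal S$;
\item[(c)] the list of the degrees in $\mathcal S$ depends on $g$ but not on $J$.
\end{enumerate}
For $g=1$, take copies of the $z_r$ and the empty list. For $g>1$, Lemma~\ref{le:error} with a pool for $\{z_r\}$ gives $H_r\equiv
z_r(1+\sum_\alpha A_{r\alpha}B_{r\alpha})$ of degree $g$. The lengths $a_\alpha=|A_{r\alpha}|$ and $b_\alpha=|B_{r\alpha}|$ do not depend on $r$.
For every $\alpha$, use the induction hypothesis twice. In degree $g-a_\alpha-b_\alpha$, applied to $z_1,\ldots,z_J$, it gives functions
$Z_{r\alpha}$. In degree $g-a_\alpha$, applied to one fresh letter $z'_\alpha$, it gives a function $Y_\alpha$. Put
\[X_\alpha=Y_\alpha+\sum_rB_{r\alpha}Z_{r\alpha}\enspace,\qquad
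Z_r=H_r+\sum_\alpha A_{r\alpha}\Big(Y_\alpha+\sum_{r'\neq r}B_{r'\alpha}Z_{r'\alpha}\Big)\enspace.\]
The factors in each product involve disjoint sets of copies. So $X_\alpha$ and $Z_r$ are homogeneous of degrees $g-a_\alpha$ and $g$.

Let $\mathcal S$ consist of the $X_\alpha$ and of the lists from all uses of the induction hypothesis. Then (c) holds. The $z_r$, the
$z'_\alpha$ and those lists form a coordinate system, and for fixed $c$ the sum $X_\alpha+z'_\alpha$ is an affine function of the $z_r$ and the
lists. This gives (a). Finally, (b) follows from
\[Z_r\equiv z_r+\sum_\alpha A_{r\alpha}B_{r\alpha}(z_r+Z_{r\alpha})+\sum_\alpha A_{r\alpha}X_\alpha\enspace.\]
The claim is proved.

By (a) and (b), $(Z_1,\ldots,Z_J,\mathcal S)$ is a coordinate system. Take one such system for each $g=1,\ldots,d-1$, on separate letters.
By (c), there is $n^*=n^*(d)\geq 1$ such that their union can be given exactly $n_g$ members of degree $g$, for any prescribed numbers
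$n_g\geq n^*$. Put $p_0=(d-1)n^*$ and choose $n_g\geq n^*$ with sum $p$. Let the $S_i$ form a system with $n_g$ members of degree $g$. On other
letters, take a system with $n_g$ members $S'_i$ of degree $d-g$ for each $g$, and with $N$ more members $T_i$ of degree $d-2$. Pair the $S_i$
with the $S'_i$ of complementary degrees.\qed
\end{proof}

\section{Derivatives of Homogeneous Functions}
 \label{sec:deriv}
Fix $d\geq 3$. Define $a$, $e$ and $\ell$ by
\[2^a<d\leq 2^{a+1}\enspace,\qquad e=d-2^a\enspace,\qquad\ell=d-1-e\enspace.\]
Then $1\leq e\leq d/2$ and $\ell\geq e-1$.

In this section, each letter is either a \emph{row letter} or a \emph{data letter}. A function is \emph{row-free} if it depends only on $y$,
$c$ and the values of the data letters. From now on, the atoms of all words are row-free, pivots are built on data letters, and pools are
taken for sets of row letters.

A finite sum $\sum_xx\,\pi_x$, with $x$ running over row letters and $\pi_x$ row-free, is \emph{attainable} if it differs by a row-free
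function from a homogeneous function $F$ of degree $d$. In this case, $\pi_x$ is the derivative of $F$ in the direction that complements all
copies of $x$. Sums of attainable functions are attainable. By (\ref{eq:maj}), applied to fresh copies of $x$,
\begin{equation}
 \label{eq:clean}
xh\mbox{ is attainable for every word $h$ of length $d-1$ or $e$}\enspace.
\end{equation}

Let $W$ be a finite set of data letters, and let $w\in\F_2^W$ be the vector of their values. Let $\pi=(\pi_1,\ldots,\pi_\kappa)$ be a tuple of
row-free functions, whose data letters are in $W$ or were introduced earlier. We call $\pi$ \emph{regular in $W$} if there are linear maps
$R_c:\F_2^W\to\F_2^{|W|-\kappa}$, depending only on finitely many offsets, such that $w\mapsto(\pi,R_cw)$ is bijective for all values of $c$,
$y$ and the earlier data letters. Three rules are immediate.
\begin{enumerate}
\item[(R1)] If $\pi$ is affine in $w$, and its linear part is surjective and depends only on $c$, then $\pi$ is regular in $W$.
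\item[(R2)] If $\pi$ is regular in $W$, and $\pi'$ is regular in a set $W'$ introduced later, then $(\pi,\pi')$ is regular in $W\cup W'$.
\item[(R3)] If $\pi$ is regular in $W$, then so is $\Psi\circ\pi$ for every fixed permutation $\Psi$ of $\F_2^\kappa$.
\end{enumerate}

\begin{definition}
An \emph{extension} consists of fresh row letters $\bx=(x_1,\ldots,x_\kappa)$, a set $W$ of fresh data letters and a tuple $\pi$ of length
$\kappa\geq 0$ that is regular in $W$. It \emph{recovers} a function $g$ if $\bx\cdot\pi$ is attainable and $g=\Phi(\pi)$ for some
$\Phi:\F_2^\kappa\to\F_2$. A row-free function $g$ is \emph{removable} if, for every row letter $x$, there are an extension and a function
$\Phi:\F_2^\kappa\to\F_2$ such that
\[x\big(g+\Phi(\pi)\big)+\bx\cdot\pi\]
is attainable.
\end{definition}

Note that $\Phi$ is not allowed to depend on $c$. By (R2), extensions made one after another combine into one extension. This has three
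consequences. Any Boolean function of recovered functions is recovered. Sums of removable functions are removable. If $g=g_0+g_1$, where an
extension recovers $g_0$ and where $g_1$ is removable, then $g$ is removable; here $g_0$ and $g_1$ may involve the letters of that extension.
By (\ref{eq:clean}), words of length $d-1$ or $e$ are removable. Our aim is to show that the word $y$ is removable.

\begin{lemma}
 \label{le:recover}
Suppose that all words of length $k$ are removable, and let $P$ be a sum of such words. Then some extension recovers $Z+P$, where $Z$ is a
pivot of degree $k$ on fresh letters of that extension.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:pivot} and (R1), $Z+P$ is regular in the letters of $Z$. It is a sum of words of length $k$, so it is removable. Thus, for a
fresh row letter $x$, some function $x(Z+P+\Phi(\pi))+\bx\cdot\pi$ is attainable. The tuple $(Z+P+\Phi(\pi),\pi)$ is regular by (R2) and (R3),
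and it determines $Z+P$.\qed
\end{proof}

\begin{lemma}
 \label{le:split}
Let $e\geq 2$, let $h$ be a word of length $k$ with $\ell\leq k\leq d-1$, and let $x$ be a row letter. Take a pool of size $s(d-k)$ for a set
containing $x$, with supports disjoint from those of $h$. With $A_\alpha$ and $B_\alpha$ from Lemma~\ref{le:error} for $z=x$ and $j=d-k$, put
\begin{align*}
P_\alpha&=(\mbox{the first $e-|A_\alpha|$ atoms of $h$})\,A_\alpha\enspace,\\
Q_\alpha&=(\mbox{the last $\ell-|B_\alpha|$ atoms of $h$})\,B_\alpha\enspace.
\end{align*}
These are words of lengths $e$ and $\ell$, and $x(h+\sum_\alpha P_\alpha Q_\alpha)$ is attainable.
\end{lemma}

\begin{proof}
Since $j\leq e+1$, we have $1\leq|A_\alpha|\leq e-1\leq\ell$ and $1\leq|B_\alpha|\leq e/2\leq\ell$. So both words are well defined. The numbers
of atoms that they take from $h$ add up to $d-1-|A_\alpha|-|B_\alpha|\geq k$. Hence every atom of $h$ is taken at least once, and $P_\alpha
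Q_\alpha=hA_\alpha B_\alpha$. Now multiply (\ref{eq:error}) by $h$ and note that $hH$ is homogeneous of degree $d$.\qed
\end{proof}

\begin{example}
Let $d=4$, so that $e=2$ and $\ell=1$. Take a copy $L_1$ of $x$ and a pool member $b=L_2+L_3$, and put $A=L_1+L_2$. With $\sigma_2$ evaluated
at three fresh copies of $x$, we have $L_1L_2L_3+(L_1+L_3)\sigma_2\equiv x(1+Ab)$. So $x(h+hA\cdot b)$ is attainable for an atom $h$. Put
$\varphi=Z+hA$ and $v=Z'+b$, with pivots of degrees $2$ and $1$. Then $\varphi v$ differs from $hAb$ by words of length $3$, and these are
harmless by (\ref{eq:clean}). We can recover $\varphi$. However, $v$ has degree $1$, like $h$, and recovering it creates a new error of the
same kind.
\end{example}

The next theorem closes this regress into a finite cycle. For fixed values of the functions $\varphi$, the cycle is a linear system in the
functions $v$, and we arrange that it is never singular.

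\begin{theorem}
 \label{th:cycle}
If $e\geq 2$, then every word of length $\ell$ is removable.
\end{theorem}

\begin{proof}
Let $h$ be the word and $x$ the row letter. Put $s=s(e+1)$ and $M=\ell+1$. Let $\Gamma$ be $\ell+\ell s$ plus the number of distinct atoms in a
pivot of degree $\ell$ over pools of size $s$, and put $C=(\ell\Gamma)^\ell$. These numbers depend only on $d$. Choose a power of three $m>2C$
and a primitive $3m$th root of unity $\theta$ in characteristic two. The order of $2$ modulo $3m$ is $2m$. So $1,\theta,\ldots,\theta^{2m-1}$ is a
basis of $\F_{2^{2m}}$ over $\F_2$, the degree of $\theta$ over $\F_4$ is $m$, and $\theta^m\in\F_4$.

\smallskip\noindent\emph{Step 1: letters, pools and pivots.} A \emph{time} is an element $t\in\Z/2mM\Z$. Take fresh row letters
$x_{\epsilon,\tau,t}$ for $\epsilon\in\{0,1\}$, $1\leq\tau\leq C$ and all times $t$. Let $X$ consist of these letters and $x$. A \emph{family} is
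either a pair $(\epsilon,\tau)$, whose \emph{side} is $\epsilon$, or the symbol $*$, whose side is $0$.

For every family $\gamma$, time $t$ and $0\leq\rho<\ell$, take a fresh pool $\B(\gamma,t,\rho)$ of size $s$ for $X$. For $\gamma\neq *$, take a
pivot $Z(\gamma,t)$ of degree $\ell$ over the pools $\B(\gamma,t+1,\rho)$, $0\leq\rho\leq\ell-2$. We say that the following atoms \emph{belong} to
$(\gamma,t)$: the members of the pools $\B(\gamma,t,\rho)$, the atoms of $Z(\gamma,t)$ that are not pool members, and the atoms of $h$ if
$(\gamma,t)=(*,0)$. At most $\Gamma$ atoms belong to each pair. Atoms that belong to different pairs have disjoint supports.

\smallskip\noindent\emph{Step 2: a finite collection of words.} The \emph{initial words} of $(\gamma,t)$ with $\gamma\neq *$ are the terms of
$Z(\gamma,t)$. The only other initial word is $h$, which is a word of $(*,0)$. To a word $g$ of $(\gamma,t)$, we assign the pool
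$\B(\gamma,t+1,\rho)$. Here $\rho$ is the depth of $g$ if $g$ is a term of $Z(\gamma,t)$, and $\rho=0$ otherwise. With this pool, form the words
$Q_\alpha$ of Lemma~\ref{le:split}. Thus we delete the first $|B_\alpha|$ atoms of $g$ and append $B_\alpha$, an operation that does not depend on
the row letter. We call the results \emph{derived words} of $(\gamma,t+1)$, and we repeat the operation on them indefinitely.

Each step deletes at least one atom from the front and appends atoms that belong to the new time. Therefore,
\begin{equation}
 \label{eq:window}
\parbox{0.85\textwidth}{the atoms of a derived word of $(\gamma,t)$ belong to pairs $(\gamma,t')$ with $t-\ell<t'\leq t$, and those of an
initial word belong to $(\gamma,t)$ or $(\gamma,t+1)$.}
\end{equation}
In particular, the pool assigned to a word is always disjoint from it, as Lemma~\ref{le:split} requires. (For a term of a pivot, this follows
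from the choice of $\rho$.) Also, $(\gamma,t)$ has at most $C$ distinct derived words. Number them $Q(\gamma,t,1),Q(\gamma,t,2),\ldots$, and put
$Q(\gamma,t,\tau)=0$ for the unused indices $\tau\leq C$. Define
\begin{equation}
 \label{eq:v}
v_{\epsilon,\tau,t}=Z\big((\epsilon,\tau),t\big)+\sum_{\gamma\ \mathrm{of\ side}\ 1-\epsilon}Q(\gamma,t,\tau)\enspace.
\end{equation}

\smallskip\noindent\emph{Step 3: the parameters.} Attach to the row letter $x_{\epsilon,\tau,t}$ all the words that make up (\ref{eq:v}), and
attach $h$ to $x$. Consider a row letter and a word $g$ attached to it, say a word of $(\gamma,t)$. Apply Lemma~\ref{le:split} to them, with the
pool assigned to $g$. For every $\alpha$, take a pivot $Z'$ of degree $e$ on fresh letters and define a \emph{parameter}
\[\varphi=Z'+P_\alpha\]
of this row letter. We have $Q_\alpha=Q(\gamma,t+1,\tau')$ for some $\tau'$. So $Q_\alpha$ occurs in $v_{\epsilon',\tau',t+1}$, where $\epsilon'$ is
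the side opposite to that of $\gamma$. The indices $t$, $\epsilon'$ and $\tau'$ are regarded as part of the data of $\varphi$. We claim that for
$t'\equiv t+1\pmod M$, up to a sum of words of length $d-1$,
\begin{equation}
 \label{eq:cross}
\varphi\,v_{\epsilon',\tau',t'}=\left\{\begin{array}{ll}P_\alpha Q_\alpha,&\ \mbox{if}\ t'=t+1\\ 0,&\ \mbox{otherwise}\enspace.\end{array}\right.
\end{equation}
Since $e+\ell=d-1$ and $Z'$ is fresh, it suffices to show that $P_\alpha$ is disjoint from every word in $v_{\epsilon',\tau',t'}$, except for
$Q_\alpha$ when $t'=t+1$. By (\ref{eq:window}), $P_\alpha$ involves only fresh copies and the supports of atoms that belong to $\gamma$ at the $M$
times $t-\ell+1,\ldots,t+1$. The pivot in $v_{\epsilon',\tau',t'}$ has a family of side $\epsilon'$, which is therefore not $\gamma$. So the only
word of family $\gamma$ in $v_{\epsilon',\tau',t'}$ is $Q(\gamma,t',\tau')$. Its atoms belong to the $M$ times that end at $t'$. If $t'\neq t+1$,
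these two ranges of times are disjoint, which proves the claim.

\smallskip\noindent\emph{Step 4: the extension.} Write a time as $t=p+rM$ with $0\leq p<M$ and $0\leq r<2m$, and put $\theta_t=\theta^r$. For
$p\in\Z/M\Z$, define
\[V_{\epsilon,\tau,p}=\sum_{t\equiv p\ (\mathrm{mod}\ M)}v_{\epsilon,\tau,t}\,\theta_t\in\F_{2^{2m}}\enspace.\]
The $\theta_t$ in this sum form a basis. So we may define Boolean functions $\pi_{\epsilon,\tau,t}$ by
\begin{equation}
 \label{eq:system}
\sum_{t\equiv p\ (\mathrm{mod}\ M)}\pi_{\epsilon,\tau,t}\,\theta_t=V_{\epsilon,\tau,p}+\sum_\varphi\varphi\,\frac{\theta_t}{\theta_{t+1}}\,V_{\epsilon',\tau',p+1}\enspace.
\end{equation}
The last sum runs over the parameters of all $x_{\epsilon,\tau,t}$ with $t\equiv p\pmod M$, each with its own $t$, $\epsilon'$ and $\tau'$. In it,
the product $\varphi\,v_{\epsilon',\tau',t+1}$ has the coefficient $\theta_t$. By (\ref{eq:cross}), up to a sum of words of length $d-1$,
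\[\pi_{\epsilon,\tau,t}=\sum_g\Big(g+\sum_\alpha P_\alpha Q_\alpha\Big)\enspace,\]
where $g$ runs over the words attached to $x_{\epsilon,\tau,t}$. By Lemma~\ref{le:split} and (\ref{eq:clean}), the function
$x_{\epsilon,\tau,t}\,\pi_{\epsilon,\tau,t}$ is attainable. For the same reasons, so is
\begin{equation}
 \label{eq:target}
x\Big(h+\sum_\varphi\varphi\,v_{\epsilon',\tau',1}\Big)\enspace,
\end{equation}
where $\varphi$ runs over the parameters of $x$. Finally, take a fresh row letter $x_\varphi$ for every parameter. The function
$x_\varphi\varphi$ is attainable by (\ref{eq:clean}).

Let $\pi$ be the tuple of all $\pi_{\epsilon,\tau,t}$ and all $\varphi$. We show in Step~5 that $\pi$ is obtained from the tuple $(v,\varphi)$ of
all $v_{\epsilon,\tau,t}$ and all $\varphi$ by a fixed permutation, and in Step~6 that $(v,\varphi)$ is regular. Then $\pi$ is regular by (R3), and
the sum in (\ref{eq:target}) is a function of $\pi$. This will complete the proof.

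\smallskip\noindent\emph{Step 5: nondegeneracy.} Give the parameters arbitrary values in $\F_2$. We must show that the linear map defined by
(\ref{eq:system}) has trivial kernel. Let $V_p$ be the vector of the $2C$ elements $V_{\epsilon,\tau,p}$. On the kernel, $V_p=N_pV_{p+1}$ for some
square matrices $N_p$ of order $2C$. If $p\neq M-1$, then $\theta_t/\theta_{t+1}=1$, and $N_p$ has entries in $\F_2$. If $p=M-1$, this ratio is
$\theta^{-1}$ or $\theta^{2m}\theta^{-1}$, and $\theta N_{M-1}$ has entries in $\F_4$. Going once around the cycle gives
\[\theta V_0=NV_0\enspace,\qquad N=\theta N_0N_1\cdots N_{M-1}\enspace,\]
where $N$ has entries in $\F_4$. The characteristic polynomial of $N$ has degree $2C<m$, so $\theta$ is not one of its roots. Hence $V_0=0$, and
then all $V_p$ vanish.

\smallskip\noindent\emph{Step 6: regularity.} Let $W$ be the set of the letters of all the pivots $Z(\gamma,t)$. The words of family $*$ do not
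involve $W$. Every other word in (\ref{eq:v}) is a product of copies of at most one letter of $W$ and of atoms that depend on $c$ only. By
(\ref{eq:prod}), the tuple $v$ is affine in the letters of $W$, and its linear part depends only on $c$.

Fix $c$ and $(\epsilon,\tau,t)$, and put $\gamma=(\epsilon,\tau)$. Let $w$ be the letter of $Z(\gamma,t)$ given by Lemma~\ref{le:pivot}, and let
$\rho$ be its depth. We claim that $w$ has coefficient $0$ in every derived word. Such a word can depend on $w$ only if one of its atoms is a
copy of $w$, and then it descends from the term of $w$. If $\rho=\ell-1$, the single copy of $w$ in that term is deleted at the first step, so
no such word exists. Otherwise, the word still contains the atoms that were appended at the first step, because the copies of $w$ precede
them. These atoms are members of $\B(\gamma,t+1,\rho)$ and vanish at $c$. The claim follows.

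Thus $w$ has coefficient $1$ in $v_{\epsilon,\tau,t}$ and $0$ in all other entries of $v$. So the linear part of $v$ is surjective, and $v$ is
regular in $W$ by (R1). Each parameter is regular in the letters of its own pivot $Z'$, by Lemma~\ref{le:pivot} and (R1). Now (R2) shows that
$(v,\varphi)$ is regular.\qed
\end{proof}

The remaining lengths need no further cycles.

\begin{theorem}
 \label{th:removable}
If $e\geq 2$, then every word of length $k$ with $1\leq k\leq d-1$ is removable. In particular, $y$ is removable for every $d\geq 3$.
\end{theorem}

\begin{proof}
If $e=1$, then $y$ is removable by (\ref{eq:clean}). Let $e\geq 2$, and take a word $h$ of length $k$ and a row letter $x$.

First assume $k\geq\ell$. By Lemma~\ref{le:split}, it suffices to show that $PQ$ is removable whenever $P$ and $Q$ are words of lengths $e$ and
$\ell$. By (\ref{eq:clean}), Theorem~\ref{th:cycle} and Lemma~\ref{le:recover}, we can recover $\varphi=Z+P$ and $v=Z'+Q$. We have
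\[PQ=\varphi v+(ZZ'+ZQ+PZ')\enspace.\]
The bracket is a sum of words of length $d-1$, so $PQ$ is removable.

For $k<\ell$, we use downward induction on $k$. Put $j=d-k\geq e+2$. Apply Lemma~\ref{le:error} to $x$, with a fresh pool, and multiply by $h$.
This shows that $x(h+\sum_\alpha hA_\alpha B_\alpha)$ is attainable. So it suffices to show that each term $hAB$ in this sum is removable. Put
\[\mu=\min(e,k+1)\enspace,\qquad q=\lceil|B|/\mu\rceil\enspace,\qquad p=q\mu-|B|\leq k\enspace.\]
Words of length $\mu$ are removable. Distribute the atoms of $B$ and $p$ atoms of $h$ among $q$ words $B_1,\ldots,B_q$ of length $\mu$, using
each atom once. Let $P$ be the word formed by $A$ and by $\max(k-p,\,k+1-|A|)$ atoms of $h$, including the $k-p$ unused ones. Then
$hAB=PB_1\cdots B_q$ and $|P|\geq k+1$.

We have $q\mu\leq j-2$. Indeed, if $q=1$, then $\mu\leq e\leq j-2$. If $q>1$, then $\mu<|B|$ and $q\mu\leq|B|+\mu-1\leq 2|B|-2\leq j-3$.
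Therefore,
\begin{equation}
 \label{eq:budget}
|P|+q\mu=\max\big(k+|A|+|B|,\ k+1+q\mu\big)\leq d-1\enspace.
\end{equation}
By Lemma~\ref{le:recover}, we recover $\varphi_i=Z_i+B_i$ for $i=1,\ldots,q$. For $S\subseteq\{1,\ldots,q\}$, the function $P\prod_{i\in S}Z_i$ is a
sum of words of length $|P|+|S|\mu$. By (\ref{eq:budget}), this length lies between $k+1$ and $d-1$. So we can also recover
$\psi_S=Z'_S+P\prod_{i\in S}Z_i$, where $Z'_S$ is a further pivot. Substituting $B_i=Z_i+\varphi_i$ gives
\[hAB=\sum_S\psi_S\prod_{i\notin S}\varphi_i+\sum_SZ'_S\prod_{i\notin S}\varphi_i\enspace.\]
The first sum is recovered. The second is a sum of words of length $|P|+q\mu$, because the pivots are fresh and the $B_i$ are pairwise
disjoint. It is removable by the induction hypothesis, and hence so is $hAB$.\qed
\end{proof}

\section{Homogeneous Bent Functions of Every Degree}
 \label{sec:bent}
We first construct a homogeneous function whose Walsh support reveals $y$, whatever the offsets are. Then we place many such functions on a
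code, in such a way that the offsets of each one are revealed by the others.

\begin{lemma}
 \label{le:core}
Let $d\geq 3$, and take $p_0$ from Lemma~\ref{le:graded}.
\begin{enumerate}
\item[(i)] For every $p\geq p_0$, there is a homogeneous function $G_p$ of degree $d$ in the copies of $2p$ letters that is a bent function of
    these letters for every $c$.
\item[(ii)] There are an odd number $K$, a homogeneous function $F$ of degree $d$ in $y$ and the copies of $K$ letters, and a function
    $\Lambda:\F_2^K\to\F_2$ with the following property. For all $y$ and $c$, the Walsh transform of $F$ with respect to the letters, at the
    point $u$, equals $\pm 2^{(K+1)/2}$ if $\Lambda(u)=y$, and $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $G_p=\sum_iS_iS'_i$ in Lemma~\ref{le:graded} with $N=0$.

For (ii), Theorem~\ref{th:removable} gives a homogeneous function of degree $d$ of the form
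\[F_1=x\big(y+\Phi(\pi)\big)+\bx\cdot\pi+g(y,w,c)\enspace.\]
Here $\bx\in\F_2^\kappa$, $w\in\F_2^W$, and $w\mapsto(\pi,R_cw)$ is bijective for all $y$ and $c$. The entries of the matrix $R_c$ are
polynomials in the offsets.

We may assume that these entries are affine. Suppose that a coordinate of $R_cw$ contains a term $c_1\beta w_i$, where $c_1$ is an offset and
$\beta$ is a nonconstant monomial in the other offsets. Add a fresh letter $w'$ to $W$, append the coordinate $w'+\beta w_i$, and replace the
term by $c_1w'$. The old coordinate is the sum of the modified one and $c_1$ times the appended one, so bijectivity is preserved. The step
lowers the degree of one term and creates no other term of degree above one in $c$. Hence the process terminates.

Let $N=|W|-\kappa$. Each coordinate of $R_cw$ is now a sum of terms $w_i$ and $c_1w_i$. Replace $w_i$ by $\sigma_2$ of three fresh copies of $w_i$
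in a term of the first kind, and by one fresh copy in a term of the second kind. By (\ref{eq:maj}), this gives homogeneous quadratic functions
$\tilde R_1,\ldots,\tilde R_N$ that differ from the coordinates of $R_cw$ by functions of $c$. So $w\mapsto(\pi,\tilde R)$ is bijective. Apply
Lemma~\ref{le:graded} with this $N$ and $p=p_0$, and put
\[F=F_1+\sum_{i=1}^NT_i\tilde R_i+\sum_{i=1}^{p_0}S_iS'_i\enspace.\]
This function is homogeneous of degree $d$, and it has $K=1+2\kappa+2N+2p_0$ letters.

Fix $y$, $c$ and $u$. Let $u_0$ and $u'$ be the components of $u$ that correspond to $x$ and $\bx$. In the Walsh sum, use $(T,S,S')$ as affine
coordinates on the last $N+2p_0$ letters. Summing over $x$ and $\bx$ gives a factor $2^{1+\kappa}$ and forces $\pi=u'$ and $y+\Phi(u')=u_0$.
Summing over $T$ gives a factor $2^N$ and fixes $\tilde R$. Exactly one $w$ has the required values of $\pi$ and $\tilde R$. Summing over $S$ and
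$S'$ gives $\pm 2^{p_0}$. So (ii) holds with $\Lambda(u)=u_0+\Phi(u')$.\qed
\end{proof}

\begin{theorem}
 \label{th:main}
For every $d\geq 2$, there is $N(d)$ such that a homogeneous bent function of degree $d$ in $n$ variables exists for every even $n\geq N(d)$.
\end{theorem}

\begin{proof}
For $d=2$, take $x_1x_2+\cdots+x_{n-1}x_n$. Let $d\geq 3$. Choose $t\geq 1$ such that $F$ and the functions $G_p$ with $p_0\leq p<2p_0$ from
Lemma~\ref{le:core} use only the first $t+1$ copies of each letter. Put $q=2Kt$.

A \emph{grid} consists of $q^t$ \emph{point variables} $z_\xi$, $\xi\in\{1,\ldots,q\}^t$, and of one variable $s_\lambda$ for each of the
$tq^{t-1}=q^t/(2K)$ axis-parallel lines $\lambda$. It has $n_0=q^t+tq^{t-1}$ variables. Its \emph{checks} are the linear forms
\[y_\lambda=s_\lambda+\sum_{\xi\in\lambda}z_\xi\enspace.\]
If $\lambda_1,\ldots,\lambda_t$ are the lines through $\xi$, then the forms
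\begin{equation}
 \label{eq:copies}
z_\xi,\quad z_\xi+y_{\lambda_1},\quad\ldots,\quad z_\xi+y_{\lambda_t}
\end{equation}
have pairwise disjoint supports, all inside the grid.

Write $n=2\nu n_0+r$ with $0\leq r<2n_0$. Divide the $n$ variables into two groups of $\nu$ grids each and $r$ single variables. We count the
single variables as checks of the first group. Let $m$ be the total number of checks. The checks and the $n-m$ point variables together form
a basis of the linear forms on $\F_2^n$.

List the point variables of the first group, passing cyclically through its grids, and then list those of the second group in the same way.
Any $\nu$ consecutive entries lie in different grids. Give each check of the second group its own segment of $K$ consecutive entries, starting
from the beginning of the list. Do the same for the checks of the first group, starting from the end. From each end we take at most $\nu
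q^t/2+2Kn_0$ entries, while each group has $\nu q^t$ of them. So, for large $n$, every check receives a segment from the other group, and at
least $2p_0$ entries remain in the middle. Their number $n-(K+1)m$ is even. Cut them into segments of lengths $2p$ with $p_0\leq p<2p_0$. We may
also assume that $\nu\geq\max(K,4p_0)$, so that the entries of each segment lie in different grids.

For each check, take the function $F$ and substitute the check for $y$. Let the letters be the point variables of its segment, and substitute
the forms (\ref{eq:copies}) for their copies. For each middle segment, make the same substitution in $G_p$. Let $f$ be the sum of all the
resulting functions. Within each summand, the substituted forms have pairwise disjoint supports. Hence $f$ is homogeneous of degree $d$.

Now use the point variables $z$ and the vector $\eta\in\F_2^m$ of the checks as coordinates. By (\ref{eq:copies}), every offset is a check. So,
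for fixed $\eta$, the function $f_\eta$ is a direct sum over the segments, and its Walsh transform is the product of the transforms in
Lemma~\ref{le:core}. Thus $W_{f_\eta}(u)\neq 0$ if and only if every check equals the value of $\Lambda$ on the part of $u$ in its segment. This
holds for exactly one $\eta$, and then
\[|W_{f_\eta}(u)|=2^{m(K+1)/2}\cdot 2^{(n-(K+1)m)/2}=2^{n/2}\enspace.\]
By Construction~\ref{co:concat}, $f$ is bent. In particular, it is nonzero, so its degree is exactly $d$.\qed
\end{proof}

By Proposition~\ref{pr:cubiclike}, none of these functions is cubic-like bent unless $d-1$ is a power of two. The construction also leaves
enough freedom to count.

\begin{corollary}
 \label{cor:count}
Fix $d\geq 3$, and let $n$ tend to infinity through even values. The number of homogeneous bent functions of degree $d$ in $n$ variables is
$2^{\Theta(n^d)}$, and so is the number of EA-equivalence classes that they represent.
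\end{corollary}

\begin{proof}
There are only $2^{\binom nd}$ homogeneous functions of degree $d$. For the lower bound, take the checks $y_\lambda$ of all the lines parallel to
the first axis, in all the grids. They have pairwise disjoint supports, and their number $m'=2\nu q^{t-1}$ is at least a fixed positive multiple
of $n$. Add to $f$ any homogeneous function of degree $d$ in these checks. The result is homogeneous, and it is bent by
Construction~\ref{co:concat}. This gives $2^{\binom{m'}{d}}$ distinct functions. An EA-equivalence class has at most $2^{(n+1)^2}$ members, and
the second claim follows because $d\geq 3$.\qed
\end{proof}

\end{document}
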